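\documentclass[11pt, leqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\thesubsection}{\thesection.\alph{subsection}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\U}{{\mathcal U}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\Gm}{{\mathbf G}_m}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\ti}{\tilde}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ks}{K^{\rm sep}}

\begin{document}

\title[Frobenius exponents of Schubert varieties]{Schubert varieties in twisted affine flag varieties and their Frobenius exponents}
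\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and put $K=k((t))$, $\O=k[[t]]$. A smooth affine group scheme $P$ over $\O$, with connected fibers and generic fiber $G$, defines two functors on $k$-algebras,
\[
LG(R)=G(R((t))),\qquad L^+P(R)=P(R[[t]]),
\]
and an ind-scheme $\F_P=LG/L^+P$. When $G$ is reductive and $P$ is parahoric, $\F_P$ is a twisted affine flag variety. Its \emph{Schubert varieties} are the reduced closures of the orbits of parahoric subgroups. Pappas and Rapoport [PR, Thm.~0.3] proved that they are normal and Frobenius split, with rational singularities. They made two hypotheses: $G$ splits over a tame extension, and $p$ does not divide the order of $\pi_1(G_{\rm der})$.

The first hypothesis was removed by Fakhruddin, Haines, Louren\c co and Richarz [FHLR] and, for odd unitary groups with $p=2$, by Louren\c co [Lo3]. The second is essential. Haines, Louren\c co and Richarz [HLR] found that without it most Schubert varieties are neither normal, nor Cohen--Macaulay, nor Frobenius split. The normal ones in affine Grassmannians were then classified by Bieker and Richarz [BR] and, for tame groups, by Bieker [Bi].

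In this paper we show that the theorem of Pappas and Rapoport holds without either hypothesis once a fixed power of Frobenius is inserted, and we find the best such power. We also drop the assumption that $G$ is reductive. By [Lo1, Thm.~1.3] and [Lo2, \S4.1], $\F_P$ is ind-projective exactly when $G$ is quasi-reductive and $P$ is parahoric. Schubert varieties are defined as before in this generality.

For a variety $S$ with bijective normalization $\ti S\to S$, define the \emph{Frobenius exponent} $q(S)$ to be the smallest $r\in\{1,p,p^2,\dots\}$ such that
\[
f^r\in\O_S\quad\text{for all local sections $f$ of }\O_{\ti S}.
\]
Thus $q(S)=1$ means that $S$ is normal. Let $\pi$ be the fundamental group of the derived group of the maximal reductive quotient of $G_{\bar K}$. For reductive $G$ this is $\pi_1(G_{\rm der})$. We write $q(G)$ for the largest power of $p$ that divides the exponent of $\pi$.

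\begin{thm}\label{A}
Suppose that $\F_P$ is ind-projective.

a) Every Schubert variety $S$ in $\F_P$ has bijective normalization, and $q(S)\le q(G)$.

b) There is a Schubert variety $S_0$ such that $q(S)=q(G)$ for all Schubert varieties $S\supset S_0$.
\end{thm}

For reductive $G$ with $q(G)=1$, part (a) is the normality theorem of [PR], [FHLR], [Lo3]. When $q(G)>1$, the results of [HLR] and [FHLR] show that each $q(S)$ is finite. To our knowledge no bound independent of $S$ has been given, even for $PGL_2$. The other conclusions of the theorem of Pappas and Rapoport extend in the same way.

\begin{cor}\label{B}
Write $q(G)=p^e$, and let $F$ be the absolute Frobenius of a Schubert variety $S\subset\F_P$.

a) For every $j\ge e$ there is an $\O_S$-linear map $F^j_*\O_S\to F^e_*\O_S$ sending $1$ to $1$. For $S\supset S_0$ this fails for every smaller $e$.

b) $F^e$ annihilates the local cohomology $H^i_x(\O_S)$ for closed points $x$ and $i<\dim S$. For $\mathcal L$ ample and $i>0$, the map $F^e\colon H^i(S,\mathcal L)\to H^i(S,\mathcal L^{p^e})$ is zero.
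\end{cor}

For $e=0$ this says that $S$ is Frobenius split and Cohen--Macaulay, and that ample line bundles have no higher cohomology.

One can also ask for the exponent of an individual Schubert variety. We compute it in the neutral component of the affine Grassmannian of a split group.

\begin{thm}\label{C}
Let $G$ be split and almost simple. Let $\mu$ be a dominant element of the coroot lattice and $S_\mu$ the corresponding Schubert variety in the affine Grassmannian.

a) Let $G=SL_n/\bmu_m$ and $\mu=(\mu_1\ge\dots\ge\mu_n)$, and let $|\mu|$ be the sum of the positive $\mu_i$. Then $q(S_\mu)$ is the smallest power of $p$ which is at least
\[
\min\{\,q(G),\ \mu_1-\mu_n,\ |\mu|+1\,\}.
\]

b) Let $G$ be adjoint of type $D_n$, with $n\ge5$ odd and $p=2$. Then $q(S_\mu)=4$ if $\mu\ge(2,1,1,0,\dots,0)$, and $q(S_\mu)=2$ for all other $\mu\ne0$.

c) In the remaining cases $q(G)\le p$, and $q(S_\mu)=q(G)$ for all $\mu\neq0$.
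\end{thm}

By [HLR], $S_\mu$ is not normal when $\mu\neq0$ and $q(G)>1$. So (c) follows at once from Theorem \ref{A}, and the work lies in (a) and (b). We do not determine $q(S)$ for small Schubert varieties in the other components or at other levels.

Our last result concerns a question raised in [PR], just before Proposition 6.6. That proposition says that $(\F_{G_{\rm der}})^0_{\rm red}\to(\F_G)^0_{\rm red}$ is an isomorphism for tame $G$, and the general case is left open. The answer is negative.

\begin{thm}\label{D}
For every $p$ there are a reductive group $G$ over $K$ and a facet for which $(\F_{G_{\rm der}})^0_{\rm red}\to(\F_G)^0_{\rm red}$ maps a normal Schubert variety onto a non-normal one.
\end{thm}

The proofs take as input the normality theorem for simply connected groups, including the pseudo-reductive ones treated in [Lo2]. As in [HLR], we identify $\ti S$ with a Schubert variety of a simply connected cover $\ti G$. We then show that, formally locally, the map between the two flag varieties is the product of an identity map and the map between the affine Grassmannians of the Cartan subgroups. A calculation with characters gives the upper bound. The lower bound comes from infinitesimal loops in the kernel of $\ti G\to G$. Their role was noticed in [PR, Rem.~6.4], and [HLR] uses their tangent vectors; we need them to higher order. For Theorem \ref{C} we express the $r$-th power of a principal minor as a characteristic polynomial defined over $\O_S$, and we construct explicit central loops in small Schubert varieties.

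Section \ref{covers} constructs the cover $\ti G\to G$. Section \ref{flags} compares the flag varieties of $\ti G$ and $G$. Theorem \ref{A} and its corollary are proved in Section \ref{main}, Theorem \ref{C} in Section \ref{split}, and Theorem \ref{D} in Section \ref{derived}.

\section{Simply connected covers}\label{covers}

If $G$ is reductive, the group $\ti G$ below is the simply connected cover of $G_{\rm der}$, and \S\ref{lifting} can be skipped.

\subsection{}\label{structure}
Let $G$ be quasi-reductive over $K$. This means that $G$ is smooth, affine and connected, and has no non-trivial split unipotent normal subgroup. Let $R_u$ be its largest smooth connected unipotent normal subgroup, so that $\bar G=G/R_u$ is pseudo-reductive. We use the following facts from [CGP] and [CP]; they are summarized in [Lo1, \S\S1, 2].

(i) The centralizer $C$ of a maximal split torus $T_0$ is a Cartan subgroup, hence nilpotent. Let $T$ be its maximal torus. Every action of a torus on $R_u$ is trivial, so $R_u\subset C$. A choice of positive roots gives split unipotent subgroups $U^\pm$ such that $U^-\times C\times U^+$ is open in $G$. The $K$-points of these three groups generate $G(K)$.

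(ii) There is a homomorphism $\bar\phi\colon\ti G\to\bar G$ with central kernel, whose image is the derived group. Here $\ti G=\prod_j\Res_{K_j/K}G_j$ with $K_j/K$ finite and $G_j$ \emph{primitive}. That is, $G_j$ is absolutely almost simple and simply connected, or basic exotic ($p=2,3$), or basic non-reduced ($p=2$). On geometric reductive quotients, $\bar\phi$ induces the simply connected cover of the derived group [CP, \S5.1].

(iii) The groups $U^\pm$ for $G$, $\bar G$ and $\ti G$ are identified by these maps, and $U^\pm(K)$ generate $\ti G(K)$. The corresponding Cartan subgroup of $\ti G$ has the form
\[
\ti C=\prod\nolimits_i\Res_{L_i/K}\Gm ,
\]
with $L_i=k((u_i))$ finite, possibly inseparable, over $K$. Let $\ti T$ be its maximal torus.

(iv) The group $\ti G(\Ks)$ is generated by $U^\pm(\Ks)$. It is a finite product of simply connected Chevalley groups over separably closed fields $E$ with $[E:E^p]=p$ ([CGP, Props.~7.3.3, 9.9.2]).

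\subsection{}
The next lemma is a variant of [PR, Prop.~9.3].

\begin{lemma}\label{smooth}
For large $d$, the product map $(U^+\times U^-)^d\to\ti G$ is smooth on a dense open subset.
\end{lemma}

\begin{proof}
By (iv), it suffices to show that the $\ti G(\Ks)$-conjugates of $\Lie U^\pm$ span the Lie algebra over $\Ks$. We may treat a single primitive group $H$ over a separably closed field $E$.

By its construction [Lo1, \S2.2], $H$ maps to the Weil restriction from $E^{1/p}$ of a simply connected Chevalley group. For each simple root $a$ there is a field $E\subset E_a\subset E^{1/p}$ with the following properties. The Cartan subgroup maps isomorphically onto $\prod_a\Res_{E_a/E}\Gm$, embedded by the simple coroots. The group $U_a(E)$ maps onto $E_a$, and $\Lie U_{-a}$ has non-zero image in $E_a$. (For a multipliable root, the map on root groups is $(x,y)\mapsto\alpha x^2+y$, where $x\in E^{1/2}$, $y\in E$ and $\alpha\in E^{1/2}\setminus E$.)

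Let $u\in U_a(E)$ and $X\in\Lie U_{-a}$. A computation in $SL_2$ shows that the weight zero component of ${\rm Ad}(u)X$ is the product of their images, in the summand $E_a$ of the Lie algebra of the Cartan subgroup. These products fill $E_a$.
\end{proof}

\subsection{}\label{lifting}
We now lift $\bar\phi$ to $G$, using Steinberg's theory of central extensions.

\begin{lemma}\label{schur}
The Schur multiplier of $\ti G(\Ks)$ is $p$-divisible.
\end{lemma}

\begin{proof}
Consider one Chevalley group over a field $E$ as in (iv). By [St, \S\S6, 7] and [Ma, \S5], its multiplier is generated by symbols $c(x,y)$, for $x,y\in E^\times$, which satisfy
\begin{gather*}
c(x,y)c(xy,z)=c(x,yz)c(y,z),\quad c(x,1)=1,\quad c(x,yz^2)=c(x,y)c(x,z^2),\\
c(x,y)=c(y^{-1},x)=c(x,-xy),\quad c(x,y)=c(x,(1-x)y)\ \text{ for }x\ne1 .
\end{gather*}

If $p$ is odd, every element of $E$ is a square. So $c$ is bimultiplicative and the multiplier is a quotient of $K_2(E)$. The latter is $p$-divisible, as Tate observed: the transfer from $E^{1/p}$ gives $\{x,y\}={\rm N}\{x,y^{1/p}\}=p\,{\rm N}\{x^{1/p},y^{1/p}\}$.

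If $p=2$, the relations give $c(z,z)=1$ and $c(xz,z)=c(x,z)$, hence $c(x,z^2)=c(x,z)^2$. Modulo squares, $c(x,y)$ therefore depends only on the square classes of $x$ and $y$. If $x$ is not a square then $E=E^2+E^2x$. After multiplying $x$ and $y$ by squares we may then assume $y\in\{1,x,1+x\}$, and in each case $c(x,y)=1$.
\end{proof}

\begin{prop}\label{lift}
The map $\bar\phi$ lifts to a homomorphism $\phi\colon\ti G\to G$.
\end{prop}

\begin{proof}
We must split the extension $H=G\times_{\bar G}\ti G$ of $\ti G$ by $R_u$. The torus $\ti T$ lifts to $H$ and centralizes $R_u$. Hence $U^\pm$ lift isomorphically to $\ti T$-stable subgroups of $H$. Let $\Gamma\subset H(\Ks)$ be the subgroup generated by their $\Ks$-points.

The groups $U^\pm(\Ks)$ are generated by their commutators with $\ti T(\Ks)$. Since the centralizer of $R_u$ is normal, $\Gamma$ centralizes $R_u$. By (iv) we have $H(\Ks)=\Gamma\cdot R_u(\Ks)$, so the same commutators show that $\Gamma$ is perfect. Thus $\Gamma$ is a perfect central extension of $\ti G(\Ks)$. Its kernel is $p$-divisible by Lemma \ref{schur}. The kernel also lies in $R_u(\Ks)$, which is killed by a power of $p$. So it is trivial, and we obtain an abstract section $\ti G(\Ks)\to H(\Ks)$.

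Let $\Omega\subset(U^+\times U^-)^d$ be the open set of Lemma \ref{smooth}, and let $\Omega\to H$ be the product map. Its two pullbacks to the smooth scheme $\Omega\times_{\ti G}\Omega$ agree on $\Ks$-points, hence agree. It therefore descends to an open subset of $\ti G$, where it induces our section. By translation and Galois descent the section is a morphism over $K$.
\end{proof}

The map $\phi$ sends $\ti C$ to $C$ and is the identity on $U^\pm$. By (ii),
\begin{equation}\label{M}
M=\ker(\ti T\to T)
\end{equation}
is finite, and its character group $X^*(\ti T)/\phi^*X^*(T)$ is dual to $\pi$.

\section{Affine flag varieties and Schubert varieties}\label{flags}

\subsection{}
We recall some Bruhat--Tits theory; see [BT] for reductive groups and [Lo1, \S\S3, 4] in general. The groups $\ti G$ and $G$ have the same reduced building. Let $\ti P$ and $P$ be their parahoric group schemes for a facet in the apartment of $T_0$. Let $\ti\C=\prod_i\Res_{\O_{L_i}/\O}\Gm$ and $\C$ be the connected N\'eron models of $\ti C$ and $C$. There are smooth models $\U^\pm$ of $U^\pm$, the same for both groups, and open immersions
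\begin{equation}\label{cell}
\U^-\times\ti\C\times\U^+\subset\ti P,\qquad \U^-\times\C\times\U^+\subset P .
\end{equation}
In each case the $\O$-points of the three factors generate the parahoric subgroup, and the middle factor normalizes the others. The group $\ti P(\O)$ is the full stabilizer of the facet in $\ti G(K)$.

A homomorphism between the generic fibers of smooth affine $\O$-groups extends over $\O$ if it preserves $\O$-points [BT, 1.7]. In particular $\phi$ extends to $\ti P\to P$. It induces a morphism
\[
\phi\colon\ti\F=\F_{\ti P}\longrightarrow\F=\F_P
\]
which is injective on $k$-points. We denote both base points by $e_0$. By (\ref{cell}) and [PR, Thm.~1.4],
\begin{equation}\label{tangent}
T_{e_0}\F=\frac{\Lie U^-}{\Lie\U^-}\oplus\frac{\Lie U^+}{\Lie\U^+}\oplus\frac{\Lie C}{\Lie\C},
\end{equation}
and likewise for $\ti\F$. Hence the kernel of $d\phi$ at $e_0$ lies in $\Lie\ti C/\Lie\ti\C$. By the Bruhat decomposition, $\ti\F_{\rm red}$ is a filtered union of Schubert varieties.

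\subsection{}
The following known theorem is our main input.

\begin{thm}\label{sc}
The Schubert varieties in $\ti\F$ are normal, Cohen--Macaulay and Frobenius split.
\end{thm}

Products and Weil restrictions reduce this to primitive groups, as in [PR, \S8]. For reductive groups it is due to [Fa], [PR, Thm.~8.4], [FHLR, Thms.~4.1, 4.23] and [Lo3, Thm.~1.1]. The last reference is needed only for odd unitary groups with $p=2$, and it works over finite fields. This suffices, because a separable quadratic extension of $K$ has the form $y^2+y=t^{-m}$ for a suitable uniformizer $t$. The basic exotic and non-reduced groups are the fibers in characteristic $2$ and $3$ of the integral groups of [Lo2], and for them the theorem is [Lo2, Thm.~1.4].

For tame reductive groups, the next lemma is contained in [HLR].

\begin{lemma}\label{normalization}
For a Schubert variety $\ti S\subset\ti\F$, the reduced image $S=\phi(\ti S)$ is a Schubert variety, and the bijection $\ti S\to S$ is its normalization. Every Schubert variety containing $e_0$ is of this form. The others are $G(K)$-translates of these.
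\end{lemma}

\begin{proof}
Let $\ti Q$ and $Q$ be the parahoric group schemes of a second facet. Choose the apartment to contain both facets. Then $Q(\O)=\phi(\ti Q(\O))\,\C(\O)$, and $\C(\O)$ fixes $e_0$. So $\phi$ maps the closure $\ti S$ of $\ti Q(\O)e_0$ bijectively onto the closure $S$ of $Q(\O)e_0$. This map is finite, as $\ti S$ is projective.

The constant loops in the maximal split torus act on the smooth variety $\ti Q(\O)e_0$. They have finitely many fixed points, one in each Iwahori orbit. Hence the tangent space at $e_0$ has no zero weight, and $d\phi$ is injective on it by (\ref{tangent}). By Nakayama's lemma, $\ti S\to S$ is an isomorphism near $e_0$. It is therefore the normalization, by Theorem \ref{sc}.

Every Schubert variety in $\ti\F$ is a translate of such an $\ti S$, and every one in $\F$ is a translate $gS$ with $g\in G(K)$. Suppose that $gS$ contains $e_0$. Since $\phi(\ti G(K))$ is normal in $G(K)$, the point $ge_0$ lies in $\phi(\ti G(K))e_0$. So we could have taken $g$ in $\phi(\ti G(K))$.
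\end{proof}

If $e_0\in S'\subset S$, then $\ti S'$ is a closed subvariety of $\ti S$. Consequently
\begin{equation}\label{mono}
q(S')\le q(S).
\end{equation}

\subsection{}
Let $A$ range over finite-dimensional local $k$-algebras, with maximal ideal $\m_A$. For a pointed ind-scheme $X$, let $X^\wedge(A)$ be the set of $A$-points supported at the base point. By [PR, \S3],
\begin{equation}\label{witt}
\F_{\ti\C}^\wedge(A)=\prod\nolimits_i\bigl(1+u_i^{-1}\m_A[u_i^{-1}]\bigr).
\end{equation}
Choose \'etale coordinates on $\U^\pm$ centered at the identity section. They identify the points of $U^\pm(A((t)))$ that are trivial modulo $\m_A$ with tuples in $\m_A((t))$. Let $V^\pm(A)$ consist of the points with coordinates in $t^{-1}\m_A[t^{-1}]$.

\begin{prop}\label{product}
The map $(v^-,v^+,c)\mapsto v^-v^+c\,e_0$ is a bijection
\[
V^-(A)\times V^+(A)\times\F_\C^\wedge(A)\xrightarrow{\ \sim\ }\F^\wedge(A),
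\]
and likewise for $\ti\F$. In these coordinates $\phi$ is the product of the identity on $V^-\times V^+$ and the map $\F_{\ti\C}\to\F_\C$.
\end{prop}

\begin{proof}
We use induction on the length of $A$. Let $J\subset\m_A$ be an ideal of length one. Since $C$ is smooth, each $A/J$-point of the source lifts to $A$. On either side, the lifts of a given $A/J$-point, if there are any, form a torsor under the tangent space. The map respects these torsor structures, and it is bijective on tangent spaces by (\ref{tangent}). This proves the first assertion. The second is clear.
\end{proof}

For $y=(v^-,v^+,(x_i))\in\ti\F^\wedge(A)$, we call the coefficients of $v^\pm$ and of the $x_i$ the \emph{coordinates} of $y$. By the proposition, $y$ is defined over a subalgebra of $A$ if and only if its coordinates lie in that subalgebra.

\section{The proof of Theorem \ref{A}}\label{main}

Put $q=q(G)$, and let $N$ be the exponent of $\pi$.

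\subsection{}
The upper bound rests on the following lemma.

\begin{lemma}\label{key}
Let $B\subset A$ be a subalgebra. Suppose that $y\in\ti\F^\wedge(A)$ satisfies $\phi(y)\in\F^\wedge(B)$. Then the $q$-th powers of the coordinates of $y$ lie in $B$.
\end{lemma}

\begin{proof}
Write $y=(v^-,v^+,x)$ with $x=(x_i)$. By Proposition \ref{product}, $v^\pm\in V^\pm(B)$ and $\phi(x)\in\F^\wedge_\C(B)$.

Fix $i$ and an embedding $L_i\subset\bar K$. This defines a character $\chi$ of $\ti C_{\bar K}$. The nilpotent groups $\ti C_{\bar K}$ and $C_{\bar K}$ have the same characters as their maximal tori. So by (\ref{M}) we have $\chi^N=\psi\circ\phi$ for a character $\psi$ of $C_{\bar K}$. It is defined over a finite extension $L$ of $L_i$. We view it as a homomorphism $C\to\Res_{L/K}\Gm$. It maps the bounded group $\C(\O)$ into $\O_L^\times$, hence extends to $\C\to\Res_{\O_L/\O}\Gm$.

Write ${\rm Gr}_L$ for the affine Grassmannian of $\Res_{\O_L/\O}\Gm$. The composite $\F_{\ti\C}\to\F_\C\to{\rm Gr}_L$ sends $x$ to the image of $x_i^N$ under the natural map $\iota\colon{\rm Gr}_{L_i}\to{\rm Gr}_L$. Thus $\iota(x_i^N)$ is defined over $B$. The tangent map of $\iota$ is the injection $L_i/\O_{L_i}\to L/\O_L$. Hence $\iota$ is a closed immersion on each finite subscheme supported at the base point, and so $x_i^N$ is itself defined over $B$.

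The group (\ref{witt}) is killed by a power of $p$, and $N/q$ is prime to $p$. Therefore $x_i^q$ is a power of $x_i^N$ and has coefficients in $B$. These coefficients are the $q$-th powers of those of $x_i$.
\end{proof}

We deduce Theorem \ref{A} (a). By Lemma \ref{normalization} and translation, it suffices to treat the local rings $R\subset\ti R$ at $e_0$ of a Schubert variety and its normalization. Let $\m$ be the maximal ideal of $\ti R$. Put $A=\ti R/\m^j$, and let $B$ be the image of $R$ in $A$. The point $y\colon\Spec A\to\ti\F$ is a closed immersion, so its coordinates generate $A$. By Lemma \ref{key}, every $f\in\ti R$ satisfies $f^q\in R+\m^j$. This holds for all $j$. Since $\ti R$ is finite over $R$, Krull's theorem gives $f^q\in R$.

\subsection{}
For the lower bound we use the following observation.

\begin{lemma}\label{lower}
Let $S=\phi(\ti S)$, and let $y\in\ti S^\wedge(A)$ satisfy $\phi(y)=e_0$. Let $r$ be a power of $p$. If $f(y)^r\ne0$ for some $f$ in the maximal ideal of $\O_{\ti S,e_0}$, then $q(S)>r$.
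\end{lemma}

\begin{proof}
The maximal ideal of $\O_{S,e_0}$ vanishes on $y$, so it does not contain $f^r$.
\end{proof}

We now prove Theorem \ref{A} (b). We may assume $q>1$. Put $r=q/p$ and $A=k[x]/(x^{r+1})$. Choose a finite Galois extension $K'/K$ and an embedding $\lambda\colon\bmu_q\to M_{K'}$, with $M$ as in (\ref{M}). Let $X=d\lambda(1)$, a non-zero element of $\Lie\ti C\otimes_KK'$. For $c\in K'$ we have $(1+cx)^q=1$, so we can form
\[
z={\rm N}_{K'/K}\,\lambda(1+cx)\in M(A((t))).
\]
The element $x^r$ has square zero, and
\[
z^r=1+x^r\,{\rm Tr}_{K'/K}(c^rX).
\]
Since $K'/K$ is separable, the $r$-th powers span $K'$ over $K$ and the trace form is non-degenerate. So the trace above is non-zero for some $c$. After dividing $c$ by a high power of $t$, it lies outside $\Lie\ti\C$. The class of $z$ in (\ref{witt}) then has non-trivial $r$-th power. Hence $y=ze_0$ has a coordinate whose $r$-th power is non-zero, while $\phi(y)=e_0$.

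It remains to place $y$ in a Schubert variety. By Lemma \ref{smooth} and a translation, there is a morphism $\mathbf A^l_K\to\ti G$ which sends $0$ to $1$ and is smooth at $0$. Lift $z$ to $\mathbf A^l(A((t)))$. The lift is a point of the reduced scheme $t^{-j}L^+\mathbf A^l$ for some $j$. So $y$ is a point of $\ti\F_{\rm red}$, hence of some Schubert variety $\ti S_0$. Its coordinates lie in the image of $\O_{\ti S_0,e_0}\to A$. Lemma \ref{lower} gives $q(S_0)>q/p$ for $S_0=\phi(\ti S_0)$. Together with (\ref{mono}) and part (a), this proves (b).\qed

\subsection{}
We prove Corollary \ref{B}. By Theorem \ref{A}, the map $F^e$ factors as
\[
\O_S\longrightarrow\O_{\ti S}\longrightarrow F^e_*\O_S .
\]
By Theorem \ref{sc}, the cohomology groups in (b) vanish on $\ti S$, and (b) follows. A Frobenius splitting of $\ti S$ gives the map in (a) as the composite $F^j_*\O_S\to F^j_*\O_{\ti S}\to\O_{\ti S}\to F^e_*\O_S$.

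Conversely, let $F^e_*\O_S\to F^{e'}_*\O_S$ be linear and send $1$ to $1$. Its restriction to $\O_{\ti S}$ is $f\mapsto f^{p^{e'}}$, as one checks at the generic point. Hence $q(S)\le p^{e'}$, which forces $e'\ge e$ when $S\supset S_0$.\qed

\begin{Remark}
Ind-projectivity cannot be omitted from Theorem \ref{A}. Let $\ell>1$ be prime to $p$, and let $P=\Gm^2\ltimes\mathbf G_a^3$ with weights $(\ell,0)$, $(0,1)$, $(1,1)$. The closure of the $L^+P$-orbit of $t^{-1}(1,1,1)$ in $\F_P$ is $\Spec k[x^\ell,y,xy]$. Its normalization $\Spec k[x,y]$ is not bijective.
\end{Remark}

\section{Affine Grassmannians of split groups}\label{split}

In this section we prove Theorem \ref{C} (a) and (b). Put $s=t^{-1}$. For a dominant $\nu$ in the coroot lattice, let $\ti S_\nu\subset\ti\F$ be the closure of $\ti G(\O)s^\nu e_0$. (The theorem is unchanged by $\mu\mapsto-w_0\mu$, so the sign convention does not matter.) Throughout, $r$ is a power of $p$.

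\subsection{}
The kernel $L^{--}\ti G$ of $\ti G(A[s])\to\ti G(A)$, as a functor of the $k$-algebra $A$, is an open neighborhood of $e_0$ in $\ti\F$. The same holds for $G$ ([Fa], [HLR]). Let $R\subset\ti R$ be the coordinate rings of $S_\mu\cap L^{--}G$ and $\ti S_\mu\cap L^{--}\ti G$. The locus where $r$-th powers fail to descend to $S_\mu$ is closed and $\ti G(\O)$-stable, so it is empty or contains $e_0$. Hence $q(S_\mu)\le r$ as soon as $\ti R^r\subset R$.

Let $g\in\ti G(\ti R[s])$ be the tautological point. In $\ti G(\ti R[[s]])$ it factors as $g=u^-hu^+$ with $h\in\ti T(\ti R[[s]])$. For a function $\eta$ on the big cell of $G$, the series $\eta(\phi(g))$ lies in $R[[s]]$. Thus, if $\chi$ generates $X^*(\ti T)/X^*(T)$, the coefficients of $\chi(h)$ generate $\ti R$ over $R$. For such $\chi$ we get
\begin{equation}\label{crit}
\chi(h)^r\in R[[s]]\ \Longrightarrow\ q(S_\mu)\le r .
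\end{equation}

Let $\chi$ be dominant. Write $(g_{ij})$ for the matrix of $g$ in a weight basis of the Weyl module of $\chi$, starting with the highest weight vector. Then $g_{11}=\chi(h)$. The entries of $g$ have degree at most $\langle\chi,\mu\rangle$ in $s$, and those of $g^{-1}$ have degree at most $\langle-w_0\chi,\mu\rangle$.

\begin{lemma}\label{upper}
Let $\chi$ be dominant.

a) If $\langle\chi,\mu\rangle<r$ and $\chi-r\chi'\in X^*(T)$ for some $\chi'\in X^*(\ti T)$, then $\chi'(h)^r\in R[[s]]$.

b) If $\langle\chi-w_0\chi,\mu\rangle\le r$, then $\chi(h)^r\in R[s]$.
\end{lemma}

\begin{proof}
a) We have $\chi(h)=\chi'(h)^r\rho$ with $\rho\in1+sR[[s]]$, and $\chi'(h)^r$ is a series in $s^r$. Keep only the terms whose exponent is divisible by $r$. Since $\chi(h)$ has degree less than $r$, we obtain $1=\chi'(h)^r\rho_0$ with $\rho_0\in1+sR[[s]]$.

b) Put $a=\langle\chi,\mu\rangle$, and define polynomials in $\ti R[t]$ by
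\[
X_i=t^ag_{i1},\qquad Y_i=t^{r-a}(g^{-1})_{1i}.
\]
Then $X_1$ is monic of degree $a$, $\deg Y_i\le r-a$, and $\sum_iY_iX_i=t^r$. The functions $g_{i1}/g_{11}$ and $g_{11}(g^{-1})_{1i}$ are invariant under the center. Hence $X_i/X_1\in R[[s]]$ and $Y_iX_1\in R[t]$. For $f\in\ti R[t]$ put
\[
\Theta(f)=\sum\nolimits_iY_iX_1\cdot\{fX_i/X_1\},
\]
where $\{\ \}$ denotes the part of a Laurent series in $s$ with positive exponents. This operator is defined over $R$.

Now $X_1\{fX_i/X_1\}$ is the remainder of $fX_i$ on division by $X_1$. So $\Theta(f)$ is a polynomial of degree less than $r$, it is congruent to $t^rf$ modulo $X_1$, and it vanishes if $X_1$ divides $f$. Consider $\Theta$ on the free module of polynomials of degree less than $r$. It kills the multiples of $X_1$, and it acts as $t^r$ on the quotient $\ti R[t]/(X_1)$. Writing $X_1=\prod_j(t-x_j)$ over an extension of $\ti R$, we find
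\[
\det(1-s^r\Theta)=\prod\nolimits_j(1-s^rx_j^r)=g_{11}^r .
\]
The left side lies in $R[s]$.
\end{proof}

\subsection{}
We regard $\Spec\ti R$ as a closed subscheme of the kernel of $\ti G(A[[s]])\to\ti G(A)$. The coordinate ring of this kernel is graded, with coefficients of $s^j$ in degree $j$, and the ideal of $\ti S_\mu$ is homogeneous. A point with values in a graded ring is called \emph{homogeneous} if it respects the gradings.

Let $\ti G=SL_n$ and $\theta=(1,0,\dots,0,-1)$. We need four facts.

(1) Intersections of Schubert varieties in $\ti\F$ are reduced, since they are compatibly Frobenius split [PR, Prop.~9.7].

(2) If $\gamma$ and $\gamma'$ are points of $L^{--}\ti G$ lying in $\ti S_\nu$ and $\ti S_{\nu'}$, then $\gamma\gamma'$ lies in $\ti S_{\nu+\nu'}$, and $\gamma^{-1}$ lies in $\ti S_{-w_0\nu}$. By reducedness this can be checked on $k$-points, where it is standard.

(3) If a matrix $X$ over a $k$-algebra has characteristic polynomial $t^n$, then $1+sX$ lies in $\ti S_{(1,\dots,1,1-n)}$. Indeed, the scheme of such matrices is a generically smooth complete intersection, hence reduced.

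(4) If $A$ is graded and vanishes in degrees greater than $d$, every homogeneous $A$-point of $L^{--}\ti G$ lies in $\ti S_{d\theta}$.

To prove (4) we must show that the ideal of $\ti S_{d\theta}$ vanishes in degrees $j\le d$. Schubert varieties for $SL_n$ lift to flat Schubert schemes over the Witt vectors ([Fa], [PR, \S9]). So the dimensions of the graded pieces can be computed in characteristic zero. There the functions of degree $j$ are dual to the degree $j$ part of the enveloping algebra of $s\,\mathfrak{sl}_n[s]$. That part is spanned by the products $(sX_1)\cdots(sX_j)$ with $X_i$ nilpotent of rank one. These products annihilate the ideal, because $\prod_i(1+x_isX_i)$ lies in $\ti S_{d\theta}$ for all scalars $x_i$.

\begin{prop}\label{hook}
Suppose that $pr$ divides $n$, that $r<\mu_1-\mu_n$ and that $r\le|\mu|$. Choose $a,b$ with $1\le a\le\mu_1$, $1\le b\le-\mu_n$ and $a+b=r+1$. Put
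\[
A=\frac{k+(x-y)k[x,y]}{(x-y)\cdot(y^a,x^b)},\qquad f=\frac{1+xs}{1+ys}=1+\sum_{j\ge1}(x-y)(-y)^{j-1}s^j\in A[s].
\]
Then $f^{pr}=1$ and $(x-y)^r\neq0$, and the scalar matrix $\gamma=f\cdot1_n$ is an $A$-point of $\ti S_\mu$.
\end{prop}

\begin{proof}
The ring $A$ vanishes in degrees greater than $r$, so $f^{pr}=1$ and $\det\gamma=1$. The polynomial $(x-y)^{r-1}=\sum_ix^iy^{r-1-i}$ contains the monomial $x^{b-1}y^{a-1}$. Hence $(x-y)^r\ne0$ in $A$.

By (4), $\gamma$ lies in $\ti S_{r\theta}$. Next, $x-y$ is a non-zero-divisor modulo $y^a$, so $A$ embeds in $A'=k[x,y]/(y^a,(x-y)x^b)$. This ring also vanishes in degrees greater than $r$. Over $A'$ we can factor $\gamma$ as the product of $(1+xs)1_n$ and $(1+ys)^{-1}1_n$. Fact (3) applies to the first factor, and (4) with $d=a-1$ applies to the second. By (2), $\gamma$ lies in $\ti S_\nu$ with $\nu=(a,1,\dots,1,2-n-a)$. Exchanging $(x,a)$ with $(y,b)$ and inverting, we see that $\gamma$ lies in $\ti S_{\nu'}$ with $\nu'=(n+b-2,-1,\dots,-1,-b)$.

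By (1), $\gamma$ lies in the reduced union of the $\ti S_\lambda$ with $\lambda\le r\theta,\nu,\nu'$. Such a $\lambda$ satisfies
\[
\lambda_1+\dots+\lambda_i\le\min\{r,\ a+i-1,\ b+n-i-1\}\qquad(1\le i<n).
\]
The sum $\mu_1+\dots+\mu_i$ is at least $a+i-1$ if $\mu_i>0$. It is at least $b+n-i-1$ if $\mu_{i+1}<0$. Otherwise it equals $|\mu|\ge r$. Hence $\lambda\le\mu$.
\end{proof}

We can now prove Theorem \ref{C} (a). If $r\ge q(G)$, then $q(S_\mu)\le r$ by Theorem \ref{A}. Let $r<q(G)$, so that $pr$ divides $m$. If $r\ge\mu_1-\mu_n$, apply Lemma \ref{upper} (b) to the fundamental weight $\omega_1$. If $r>|\mu|$, apply Lemma \ref{upper} (a) to $\chi=\omega_r$ and $\chi'=\omega_1$. In both cases $q(S_\mu)\le r$ by (\ref{crit}). In the remaining case, Proposition \ref{hook} gives a point $\gamma$ of $\ti S_\mu$ which lies in $\bmu_m(A[s])$ and has the coefficient $x-y$. So $q(S_\mu)>r$ by Lemma \ref{lower}.\qed

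\subsection{}
Finally let $G$ be adjoint of type $D_n$, with $n\geq5$ odd and $p=2$. Then $q(G)=4$, and the half-spin weight $\omega_n$ generates $X^*(\ti T)/X^*(T)$. The entries of $\mu$ are integers with even sum. It follows that either $\mu_1\le1$, or $\mu=(2,0,\dots,0)$, or $\mu\ge(2,1,1,0,\dots,0)$.

In the first case, apply Lemma \ref{upper} (a) with $r=2$, $\chi=\omega_1$ and $\chi'=\omega_n$. In the second, apply Lemma \ref{upper} (b) with $r=2$ and $\chi=\omega_n$. Both give $q(S_\mu)\le2$, with equality for $\mu\ne0$ by [HLR].

By (\ref{mono}) it remains to treat $\mu=(2,1,1,0,\dots,0)$. Put $A=k[x]/(x^3)$, and let $\ti{\mathfrak g}$ be the Lie algebra of $\ti G$ over $k$. Let $\gamma$ be a homogeneous $A$-point of $\ti S_\mu$ and let $Y\in\ti{\mathfrak g}$. For $\eta$ in the ideal of $\ti S_\mu$, the value of $\eta$ on $\gamma\cdot(1+x^2s^2Y)$ is $x^2\,d\eta(s^2Y)$. Therefore
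\begin{equation}\label{shift}
\gamma\cdot(1+x^2s^2Y)\in\ti S_\mu(A)\iff s^2Y\in T_{e_0}\ti S_\mu .
\end{equation}

Let $X$ be regular nilpotent in the subalgebra $\mathfrak{sl}_3$ on the first three coordinates. Both $(1,1,-2,0,\dots,0)$ and $(2,-1,-1,0,\dots,0)$ are conjugate to $\mu$. By (2) and (3), the points $1+xsX$ and
\[
(1-xsX)^{-1}=(1+xsX)(1+x^2s^2X^2)
\]
both lie in $\ti S_\mu$. So $s^2X^2$ is tangent to $\ti S_\mu$. The conjugates of the root vector $X^2$ span $\ti{\mathfrak g}$, whence $s^2\ti{\mathfrak g}\subset T_{e_0}\ti S_\mu$.

Put $f=1+xs$, so that $f^4=1$. Consider the cocharacter $\zeta=(2,\dots,2)$. Then $\zeta(f)$ is central, and the coefficient of $s$ in $\omega_n(\zeta(f))=f^n$ is $x$. Write $\zeta=\zeta'+2\beta$ with $\zeta'=(2,2,2,0,\dots,0)$. Since $n$ is odd, $\beta$ lies in the coroot lattice, and
\[
\zeta(f)=\zeta'(f)\cdot\beta(1+x^2s^2).
\]
The element $\zeta'(f)$ is the scalar matrix $f^{\pm1}$ in the subgroup ${\rm Spin}_6=SL_4$. Apply Proposition \ref{hook} with $n=4$, $r=2$, $a=1$, $b=2$. It shows that $\zeta'(f)$ lies in the Schubert variety of $SL_4$ for $(1,1,0,-2)$ or for its dual. In the coordinates of $D_3$ these coweights are $(2,1,\pm1)$, so $\zeta'(f)$ lies in $\ti S_\mu$. By (\ref{shift}), so does $\zeta(f)$. Lemma \ref{lower} gives $q(S_\mu)>2$, and Theorem \ref{C} (b) follows.\qed

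\section{Passage to the derived group}\label{derived}

We prove Theorem \ref{D}. Let $K'=k((u))$ be a cyclic extension of $K$ of degree $p$, with ring of integers $\O'$, and let $\sigma$ generate its Galois group. Put
\[
\ti G=\Res_{K'/K}SL_p,\qquad D=\Res_{K'/K}\Gm,\qquad G=(\ti G\times D)/\Res_{K'/K}\bmu_p ,
\]
where $\Res_{K'/K}\bmu_p$ is embedded by $z\mapsto(z,z/\sigma(z))$. The kernel of $\ti G\to G$ is given by $z=\sigma(z)$. Hence $G_{\rm der}=\ti G/\bmu_p$.

Take the facet with $\ti P=\Res_{\O'/\O}SL_p$. Then $\ti\F$ is the affine Grassmannian of $SL_p$ in the variable $u$. Let $\ti S=\ti S_\theta$, and let $S'$ and $S$ be its images in the flag varieties of $G_{\rm der}$ and of $G$. The lattices in $\ti S$ are contained in $u^{-1}(\O')^p$, and $\ti S$ contains the lines $1+xu^{-1}X$ with $X$ nilpotent of rank one. Hence
\[
T_{e_0}\ti S=u^{-1}\mathfrak{sl}_p(k).
\]
By Lemma \ref{normalization}, Nakayama's lemma and equivariance, an image of $\ti S$ is normal if and only if the tangent map is injective on this space. This is the criterion of [HLR].

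\subsection{}
\emph{The variety $S$ is not normal.} Let $Y=u^{-1}1_p$, a non-zero element of $T_{e_0}\ti S$. By the definition of $G$, the image of $Y$ in $\Lie G$ equals that of $\sigma(u^{-1})-u^{-1}\in K'=\Lie D$. Since $K'/K$ is wildly ramified, $\sigma(u)\equiv u$ modulo $u^2$. So $\sigma(u^{-1})-u^{-1}$ lies in $\O'$, the Lie algebra of the connected N\'eron model of $D$. This model maps to $P$. Therefore $Y$ maps to zero in $\Lie G/\Lie P$.

\subsection{}
\emph{The variety $S'$ is normal.} Let $T'$ be the diagonal torus of $G_{\rm der}$ and $\mathcal T'$ its connected N\'eron model. By (\ref{tangent}), a vector of $T_{e_0}\ti S$ in the kernel of the tangent map has the form $u^{-1}{\rm diag}(y_1,\dots,y_p)$ with $y_j\in k$, and its image in $\Lie T'$ lies in $\Lie\mathcal T'$.

The $j$-th diagonal entry defines a homomorphism $T'\to D/\Gm$. The group $\mathcal T'(\O)$ is the kernel of the Kottwitz homomorphism [PR, \S5]. For $D/\Gm$ that kernel is $\O'^\times/\O^\times$. So our homomorphism extends to
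\[
\mathcal T'\longrightarrow(\Res_{\O'/\O}\Gm)/\Gm .
\]
The target has Lie algebra $\O'/\O\subset K'/K$. It follows that $y_ju^{-1}\in\O'+K$. The $u$-adic valuations of elements of $K^\times$ are divisible by $p$, so $y_j=0$. The tangent map is thus injective, and Theorem \ref{D} is proved.\qed

\end{document}
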